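\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

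\title{A Short Proof of the Probabilistic Mean-Field Limit\\ for the Vlasov-Poisson System for Ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Vlasov-Poisson system for ions, the electric field is determined from the ion density by the nonlinear Poisson-Boltzmann equation. Griffin-Pickering [arXiv:2410.10612] derived this system in dimension $d\ge2$ from $N$ particles with interaction cut off at a scale $r\gtrsim N^{-1/d+\e}$. The particles follow the mean-field characteristics up to an error $r$, outside an event of stretched exponentially small probability.

In this article we give a short and elementary proof of that theorem, under the same hypotheses and with the same range of exponents. The maximum principle yields a linear stability estimate for the field that needs a bound on only one of the two densities. Together with Gauss's law, it reduces the problem deterministically to the fluctuation of a single sum of independent random vector fields, which is controlled by a union bound.
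\end{abstract}

\section{Introduction}

On the time scale of the ions in a plasma, the much lighter electrons may be regarded as being always in thermal equilibrium. The resulting kinetic model is the Vlasov-Poisson system for ions, which on the torus $\TT^d=\R^d/\Z^d$ takes the form
\begin{equation}\label{eq:vpme}
\begin{cases}
\partial_t f+v\cdot\nabla_x f-\nabla_x\Phi\cdot\nabla_v f=0,\\
-\Delta_x\Phi=\rho_f-e^{\Phi},\qquad \rho_f=\int_{\R^d}f\dd v,\\
f|_{t=0}=f_0,
\end{cases}
\qquad (x,v)\in\TT^d\times\R^d .
\end{equation}
Here $f$ is the probability distribution of the ions in phase space and $e^\Phi$ is the density of the electrons. Because of this last term, the force is not a superposition of pair forces.

Griffin-Pickering \cite{GP} derived \eqref{eq:vpme} from a system of $N$ ions whose charges are smeared out at a scale $r\gtrsim N^{-1/d+\e}$. The purpose of this article is to give a short proof of that theorem.

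\paragraph{The Massless Electrons Model.}
For the origin of the Maxwell-Boltzmann law $e^\Phi$ we refer to \cite{BGNS}. Weak solutions on $\R^3$ were constructed by Bouchut \cite{Bouchut}, and global well-posedness on $\TT^2$ and $\TT^3$ is due to Griffin-Pickering and Iacobelli \cite{GPIWP}. Choi, Koo and Song \cite{CKS} treat the Poisson-Boltzmann equation and the Cauchy problem for densities of low integrability.

\paragraph{The Mean-Field Limit.}
The limit is classical for Lipschitz pair forces \cite{BraunHepp,Dobrushin}. Hauray and Jabin \cite{HaurayJabin} treated singularities weaker than the Coulomb one, with a cut-off in the more singular cases. Boers and Pickl \cite{BoersPickl} introduced a probabilistic method, which Lazarovici and Pickl \cite{LP} extended to the three-dimensional Coulomb force with cut-off $N^{-1/3+\e}$. Feistl-Held and Pickl \cite{FHP} have since reached $N^{-5/12+\e}$. Without a cut-off, Duerinckx and Jabin \cite{DJ} have handled the two-dimensional Coulomb force, and Nam and Nguyen \cite{NN} sub-Coulomb forces in three dimensions with a vanishing noise.

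All of these works concern pair forces. For the ion model, the one-dimensional case is due to Han-Kwan and Iacobelli \cite{HKI}. In dimensions two and three, Griffin-Pickering and Iacobelli \cite{GPIMF} obtained the limit with cut-off $N^{-1/(d(d+2))+\e}$, and \cite{GP} improved this to $N^{-1/d+\e}$.

\paragraph{The Method of Proof.}
The stability estimate for the field in \cite{GP} comes from $L^p$ energy estimates and a lower bound on $e^\Phi$. Its constant is exponential in the supremum of both densities. The proof then requires uniform laws of large numbers for six kernels: the mollifier, the mollified Coulomb kernel, and two successive local Lipschitz moduli of each. It concludes with an implicitly defined distance in the style of \cite{Iacobelli}, adapted to a log-Lipschitz mean field. Three observations allow us to dispense with these steps.
\begin{enumerate}
\item The maximum principle gives a stability estimate that is linear and involves the supremum of the mean-field density only. The nonlinearity therefore imposes no condition on the density of the particles.
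\item By Gauss's law, the fluctuation of the smeared density is the divergence of the fluctuation of the Coulomb field. The latter is thus the only random quantity to be estimated. It enters only through its time average.
\item The Poisson-Boltzmann equation commutes with translations. Moving the point at which the force is evaluated is the same as moving all the charges, so no separate regularity estimate for the mean field is needed.
\end{enumerate}

The remaining ingredients are not new. From \cite{BoersPickl,LP} we take the comparison with independent particles up to distance $r$, the use of a local Lipschitz majorant for the kernel, and the weight $\sqrt{|\log r|}$ on positions. From \cite{GP} we take the idea of controlling the nonlinear field by the supremum of the linear one, and of estimating that supremum on a finite mesh. The splitting of the potential into a linear part and a remainder comes from \cite{HKI}. The first step of our stability proof is the usual uniform estimate for equations with an increasing exponential nonlinearity (see \cite[Chapter 7]{Aubin}), and the second is a gradient estimate of Bernstein type. Comparison principles for the Poisson-Boltzmann equation were used for other purposes in \cite{LLS,CKS}. Counting charges through their field is familiar from the theory of Coulomb gases, see e.g.\ \cite{RS}.

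\subsection{Main Result}

We work in the setting of \cite{GP}, which we now recall.

\paragraph{Notation.}
For $x\in\TT^d$, $|x|$ denotes the distance from $x$ to $0$. We write $\|\cdot\|_p$ for the norm of $L^p(\TT^d)$, and $\osc u=\max u-\min u$. For an $N$-tuple $\bX=(X_i)_{i=1}^N$ of positions or velocities we set $|\bX|_\infty=\max_i|X_i|$ and $\mu_\bX=\frac1N\sum_i\delta_{X_i}$.

\subsubsection{Particle Dynamics with Cut-Off}

Fix a smooth radial probability density $\chi$ on $\R^d$ supported in the closed unit ball. For $r\in(0,\frac12)$, regard $\chi_r=r^{-d}\chi(\cdot/r)$ as a function on $\TT^d$. For each smooth probability density $\rho$ on $\TT^d$, the equation
\begin{equation}\label{eq:PB}
-\Delta\Phi=\rho-e^\Phi
\end{equation}
has a unique smooth solution $\Phi[\rho]$ (see \cite{GPIWP} or \cite[Theorem 1.1]{CKS}; smoothness follows by elliptic regularity). For a probability measure $\mu$ on $\TT^d$ we put
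\[
E_r[\mu]:=-\nabla\Phi[\chi_r*\mu].
\]

\begin{definition}
Given initial states $(x_i^0,v_i^0)_{i=1}^N$ in $\TT^d\times\R^d$, the \emph{particle system} $(\bX,\bV)$ is the solution of
\begin{equation}\label{eq:particles}
\dot X_i=V_i,\qquad \dot V_i=E_r[\mu_\bX](X_i),\qquad (X_i,V_i)(0)=(x_i^0,v_i^0).
\end{equation}
\end{definition}

\subsubsection{Mean-Field Dynamics}

Let $f_0$ be a probability measure on $\TT^d\times\R^d$. Let $f_r$ solve the regularised equation
\begin{equation}\label{eq:reg}
\partial_tf_r+v\cdot\nabla_xf_r+E_r[\rho_{f_r}]\cdot\nabla_vf_r=0,\qquad f_r|_{t=0}=f_0,
\end{equation}
so that $f_r(t)$ is the image of $f_0$ under the characteristic flow. For fixed $r$, both \eqref{eq:particles} and \eqref{eq:reg} are globally well posed (see Remark~\ref{rmk:wp}).

\begin{hyp}\label{hyp:f}
There are $T>0$ and a non-decreasing function $D:[0,T)\to[0,\infty)$ such that $\|\rho_{f_r}(s)\|_\infty\le D(t)$ whenever $0\le s\le t<T$ and $r\in(0,\frac12)$.
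\end{hyp}

\begin{definition}
The \emph{auxiliary system} $(\bY,\bW)$ is the solution of
\begin{equation}\label{eq:aux}
\dot Y_i=W_i,\qquad \dot W_i=E_r[\rho_{f_r}](Y_i),\qquad (Y_i,W_i)(0)=(x_i^0,v_i^0).
\end{equation}
\end{definition}

We draw the initial states independently with law $f_0$. The equations \eqref{eq:aux} are decoupled and are the characteristics of \eqref{eq:reg}. Hence, at each time $s$, the positions $Y_1(s),\dots,Y_N(s)$ are independent with density $\rho_{f_r}(s)$.

\subsubsection{Statement of the Theorem}

The separation between the two systems up to time $t$ is
\[
S(t):=\sup_{s\in[0,t]}|\bX(s)-\bY(s)|_\infty+\sup_{s\in[0,t]}|\bV(s)-\bW(s)|_\infty .
\]
Throughout the article we write $\Lambda:=1+|\log r|$.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $f_0$ be a probability measure on $\TT^d\times\R^d$ satisfying Assumption~\ref{hyp:f}, and let $(x_i^0,v_i^0)_{i=1}^N$ have law $f_0^{\otimes N}$. Fix $t\in[0,T)$.
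\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $t$, $D(t)$, $d$ and $\chi$, such that for all $N\ge1$ and $0<\delta\le r<\frac12$,
\begin{equation}\label{eq:quant}
\PP\big(S(t)\ge\delta\big)\le C\,(N/r)^d\exp\Big(-Nr^{d-2}\delta^2\,e^{-C\sqrt\Lambda}\Big).
\end{equation}
\item[(ii)] Suppose that $r=r(N)\in(0,\frac12)$ satisfies $r\ge bN^{-1/d+\e}$ for some $b>0$ and $\e\in(0,\frac1d)$, and let $\sigma\in(0,d\e)$. There is a constant $C$, depending only on $t$, $D(t)$, $d$, $\chi$, $b$, $\e$ and $\sigma$, such that for all $N\ge1$,
\begin{equation}\label{eq:main}
\PP\big(S(t)\ge r\big)\le Ce^{-N^\sigma}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
Part (ii) is the main result of \cite{GP} (Theorem 1.11 there), where the bound is written as $Ce^{-CN^\sigma}$ with generic constants. Since $\sigma$ can be increased, \eqref{eq:main} allows any constant in the exponent. We do not need to assume that $r(N)\to0$. Part (i) comes at no extra cost: for $r=N^{-\beta}$ with $0<\beta<1/d$, it bounds the separation by $N^{-1/2+o(1)}r^{1-d/2}$ with high probability.
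\end{remark}

\begin{remark}
The convergence of $f_r$ to a solution of \eqref{eq:vpme} as $r\to0$ is a separate, deterministic statement \cite[Theorem 1.6]{GP}. It is neither used nor reproved here.
\end{remark}

\subsection{Structure of the Paper}

Section~\ref{sec:potential} proves the stability estimate for the field. Section~\ref{sec:empirical} gives one deterministic and one probabilistic estimate for the Coulomb field of an empirical measure. Section~\ref{sec:limit} combines them by Gr\"onwall's lemma to prove Theorem~\ref{thm:main}.

\section{Stability of the Electric Field}\label{sec:potential}

Let $G$ be the Green's function of the torus, $-\Delta G=\delta_0-1$, and let $K=-\nabla G$. Then $\dv K=\delta_0-1$ and $K*1=0$. The function $G$ is smooth away from the origin, and near the origin it differs from the Newtonian potential by a smooth function. Therefore
\begin{equation}\label{eq:K}
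|K(x)|\le C_d|x|^{1-d},\qquad |\nabla K(x)|\le C_d|x|^{-d}\qquad(x\neq0).
\end{equation}

The following estimate takes the place of \cite[Proposition 2.2]{GP}. Its constant does not depend on $\rho_1$.

\begin{prop}\label{prop:stab}
Let $\rho_1,\rho_2$ be smooth probability densities on $\TT^d$, and let $\Phi_i=\Phi[\rho_i]$. Then
\[
\|\nabla\Phi_1-\nabla\Phi_2\|_\infty\le C_d\,\|\rho_2\|_\infty\,\|K*(\rho_1-\rho_2)\|_\infty .
\]
\end{prop}

\begin{proof}
Put $\phi=\Phi_1-\Phi_2$, $u=G*(\rho_1-\rho_2)$ and $w=\phi-u$. By \eqref{eq:PB},
\begin{equation}\label{eq:w}
\Delta w=e^{\Phi_1}-e^{\Phi_2}.
\end{equation}
Let $m=\|\nabla u\|_\infty=\|K*(\rho_1-\rho_2)\|_\infty$. The torus has diameter $\sqrt d/2$, so $\osc u\le\sqrt d\,m/2$.

\emph{Step 1: the potential.} At a maximum point $x_0$ of $w$ we have $\Delta w(x_0)\le0$, and so $\phi(x_0)\le0$ by \eqref{eq:w}. Hence, for every $x$,
\[
\phi(x)\le w(x_0)+u(x)=\phi(x_0)+u(x)-u(x_0)\le\osc u.
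\]
Exchanging $\rho_1$ and $\rho_2$ gives $\|\phi\|_\infty\le\osc u$.

\emph{Step 2: the gradient.} Fix a unit vector $\omega$, and set
\[
A=\|\nabla\Phi_2\|_\infty,\qquad P=\partial_\omega-A,\qquad a=A-\partial_\omega\Phi_2\ge0 .
\]
We repeat Step 1 with $Pw$ in place of $w$. Applying $P$ to \eqref{eq:w} and using $1-e^{-\phi}\le\phi$, we find
\[
\Delta Pw=e^{\Phi_1}(\partial_\omega\phi-a)+e^{\Phi_2}a
=e^{\Phi_1}\big(\partial_\omega\phi-a(1-e^{-\phi})\big)
\ge e^{\Phi_1}(\partial_\omega\phi-a\phi).
\]
At a maximum point $x_1$ of $Pw$ we therefore have $\partial_\omega\phi\le a\phi$. Since $|a-A|\le A$, it follows that $P\phi(x_1)\le A\|\phi\|_\infty\le A\osc u$. Hence, for every $x$,
\[
P\phi(x)\le P\phi(x_1)+\osc Pu\le 2m+2A\osc u .
\]
Thus $\partial_\omega\phi=P\phi+A\phi\le2m+3A\osc u$. As $\omega$ is arbitrary,
\begin{equation}\label{eq:stab}
\|\nabla\Phi_1-\nabla\Phi_2\|_\infty\le\big(2+2\sqrt d\,\|\nabla\Phi_2\|_\infty\big)\|K*(\rho_1-\rho_2)\|_\infty .
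\end{equation}
Finally, apply \eqref{eq:stab} to the pair $(\rho_2,1)$. Since $\Phi[1]=0$, this gives $\|\nabla\Phi_2\|_\infty\le2\|K\|_1\|\rho_2\|_\infty$. Insert this bound in \eqref{eq:stab} and use $\|\rho_2\|_\infty\ge1$.
\end{proof}

\section{Uniform Estimates for Empirical Measures}\label{sec:empirical}

In this section we fix $r\in(0,\frac12)$ and a probability density $\rho$ on $\TT^d$ with $\|\rho\|_\infty\le D$. Constants $C$ may change from line to line and depend only on $d$, $\chi$ and $D$. Let $K_r=K*\chi_r$. For $\bY\in(\TT^d)^N$, the \emph{field fluctuation} and its size are
\begin{equation}\label{eq:eta}
F:=K_r*(\mu_\bY-\rho),\qquad \eta(\bY,\rho):=\|F\|_\infty .
\end{equation}

\subsection{The Mollified Kernel}

We use the Lipschitz function $\ell(x)=(|x|+r)^{-d}$ on $\TT^d$, which satisfies
\begin{equation}\label{eq:ell}
\|\ell\|_1\le C\Lambda,\qquad \|\nabla\ell\|_1\le C/r,\qquad \ell(x+z)\le3^d\ell(x)\quad\text{for }|z|\le2r.
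\end{equation}
The first two bounds follow by integration in polar coordinates, since $|\nabla\ell|\le d(|x|+r)^{-d-1}$. The third follows from $|x|+r\le|x+z|+3r$.

\begin{lemma}\label{lem:kernel}
For all $x\in\TT^d$, we have $|K_r(x)|\le C(|x|+r)^{1-d}$ and $|\nabla K_r(x)|\le C\ell(x)$.
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$. If $|x|>2r$, then $\nabla^jK_r(x)$ is an average of $\nabla^jK$ over points at distance at least $|x|/2\ge(|x|+r)/3$ from the origin, and \eqref{eq:K} applies. If $|x|\le2r$, we differentiate $\chi_r$ instead:
\[
|\nabla^jK_r(x)|\le\|\nabla^j\chi_r\|_\infty\int_{|y|\le3r}|K(y)|\dd y\le Cr^{1-d-j}\le C(|x|+r)^{1-d-j}.\qedhere
\]
\end{proof}

\subsection{Displacement of the Charges}

The next lemma holds for arbitrary configurations, with no assumption on their local density.

\begin{lemma}\label{lem:move}
Let $\bY,\bZ\in(\TT^d)^N$ with $|\bZ-\bY|_\infty\le2r$. Then
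\[
\|K_r*(\mu_\bZ-\rho)\|_\infty\le C\big(\Lambda|\bZ-\bY|_\infty+\eta(\bY,\rho)\big).
\]
\end{lemma}

\begin{proof}
By the last bound in \eqref{eq:ell}, $\ell\le3^d\,\ell*\chi_r$. The same bound and Lemma~\ref{lem:kernel} then give $|\nabla K_r(x+z)|\le C\,\ell*\chi_r(x)$ for $|z|\le2r$. Integrating $\nabla K_r$ along a shortest segment from $x-Y_j$ to $x-Z_j$ and averaging over $j$, we obtain
\begin{equation}\label{eq:mvt}
|K_r*(\mu_\bZ-\mu_\bY)|\le C\,|\bZ-\bY|_\infty\;\ell*\chi_r*\mu_\bY .
\end{equation}
Since $\dv K_r=\chi_r-1$ and $\mu_\bY-\rho$ has mass zero, we have Gauss's law
\[
\chi_r*\mu_\bY=\chi_r*\rho+\dv F .
\]
Convolve this identity with $\ell$ and integrate by parts in the last term. By \eqref{eq:ell},
\[
\ell*\chi_r*\mu_\bY\le D\|\ell\|_1+\|\nabla\ell\|_1\|F\|_\infty\le C\big(\Lambda+\eta(\bY,\rho)/r\big).
\]
Insert this in \eqref{eq:mvt}, use $|\bZ-\bY|_\infty/r\le2$, and add $F$.
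\end{proof}

\subsection{Law of Large Numbers}

We bound the exponential moments of $\eta$ by the standard argument behind Bernstein's inequality.

\begin{lemma}\label{lem:lln}
Let $Y_1,\dots,Y_N$ be independent with density $\rho$. There is $C_1=C_1(d,\chi,D)\ge1$ such that
\[
\EE\,e^{\lambda\eta(\bY,\rho)}\le C_1(N/r)^d\exp\Big(\frac{C_1\Lambda\lambda^2}{Nr^{d-2}}\Big)\qquad\text{for }0\le\lambda\le Nr^{d-1}.
\]
\end{lemma}

\begin{proof}
Consider the grid $(n^{-1}\Z^d)/\Z^d$ with $n=\lceil N/r\rceil\le2N/r$. Every point of $\TT^d$ lies within $\sqrt d\,r/N$ of the grid. By Lemma~\ref{lem:kernel}, $\|\nabla F\|_\infty\le Cr^{-d}$, so $\lambda F$ varies by at most $C$ over this distance. Hence
\begin{equation}\label{eq:grid}
e^{\lambda\eta(\bY,\rho)}\le C\sum_{x,\omega}\exp\big(\sqrt d\,\lambda\,\omega\cdot F(x)\big),
\end{equation}
where $x$ runs over the $n^d$ grid points and $\omega$ over the $2d$ signed coordinate vectors.

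Fix $x$ and $\omega$. The exponent in \eqref{eq:grid} equals $\sum_j(U_j-\EE U_j)$, where the variables
\[
U_j=\sqrt d\,\lambda N^{-1}\,\omega\cdot K_r(x-Y_j)
\]
are independent. Lemma~\ref{lem:kernel} gives $|K_r|\le Cr^{1-d}$ and, as $d\ge2$, also $|K_r|^2\le Cr^{2-d}\ell$. Therefore
\[
|U_j|\le C,\qquad \EE U_j^2\le C\lambda^2N^{-2}r^{2-d}D\|\ell\|_1\le C\Lambda\lambda^2N^{-2}r^{2-d}.
\]
Since $e^z\le1+z+Cz^2$ for bounded $z$, we have $\EE\,e^{U_j-\EE U_j}\le\exp(C\,\EE U_j^2)$. Multiply over $j$ and sum over $x$ and $\omega$.
\end{proof}

\section{The Mean-Field Limit}\label{sec:limit}

Since $S(0)=0$, we may assume $t>0$. We apply Section~\ref{sec:empirical} with $D=D(t)$, and allow constants to depend on $t$ as well. With the notation \eqref{eq:eta}, set
\[
\eta(s):=\eta\big(\bY(s),\rho_{f_r}(s)\big),\qquad \bar\eta:=\frac1t\int_0^t\eta(s)\dd s .
\]
The function $\eta(s)$ is continuous in $s$ and in the initial states. It involves only the auxiliary system.

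\subsection{Dynamical Estimate}

\begin{prop}\label{prop:det}
There is $C_2=C_2(t,D(t),d,\chi)>0$ such that, for every choice of the initial states,
\[
\min\{S(t),r\}\le e^{C_2\sqrt\Lambda}\,\bar\eta .
\]
\end{prop}

\begin{proof}
We first compare the forces at a time $s\le t$ at which $|\bX-\bY|_\infty\le r$. Fix $i$, and translate the whole configuration $\bX$ so as to bring $X_i$ to $Y_i$:
\[
Z_j:=X_j+(Y_i-X_i),\qquad j=1,\dots,N.
\]
Then $|\bZ-\bY|_\infty\le2|\bX-\bY|_\infty\le2r$. Equation \eqref{eq:PB} is translation invariant and has a unique solution, so $E_r[\mu_\bX](X_i)=E_r[\mu_\bZ](Y_i)$. Apply Proposition~\ref{prop:stab} with $\rho_1=\chi_r*\mu_\bZ$ and $\rho_2=\chi_r*\rho_{f_r}\le D$, and then Lemma~\ref{lem:move}. This gives
\begin{equation}\label{eq:force}
\big|E_r[\mu_\bX](X_i)-E_r[\rho_{f_r}](Y_i)\big|
\le C\|K_r*(\mu_\bZ-\rho_{f_r})\|_\infty
\le C\big(\Lambda|\bX-\bY|_\infty+\eta(s)\big).
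\end{equation}

Now let $p(s)=\sup_{[0,s]}|\bX-\bY|_\infty$ and $q(s)=\sup_{[0,s]}|\bV-\bW|_\infty$. The function $S=p+q$ is continuous, non-decreasing and vanishes at $0$, so there is $\tau\in[0,t]$ with $S(\tau)=\min\{S(t),r\}$. For $s\le\tau$, subtracting \eqref{eq:aux} from \eqref{eq:particles} and using \eqref{eq:force} yields
\[
p(s)\le\int_0^sq(s')\dd s',\qquad q(s)\le C\Lambda\int_0^sp(s')\dd s'+Ct\bar\eta .
\]
Hence $J=\sqrt\Lambda\,p+q$ satisfies $J(s)\le C\sqrt\Lambda\int_0^sJ(s')\dd s'+Ct\bar\eta$ on $[0,\tau]$. By Gr\"onwall's lemma,
\[
S(\tau)\le J(\tau)\le Ct\,e^{Ct\sqrt\Lambda}\,\bar\eta .
\]
As $\Lambda\ge1$, the prefactor can be absorbed in the exponential.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (i)]
Let $0<\delta\le r$ and $\alpha=\delta e^{-C_2\sqrt\Lambda}$. By Proposition~\ref{prop:det}, $S(t)\ge\delta$ implies $\bar\eta\ge\alpha$. For $0\le\lambda\le Nr^{d-1}$, use Markov's inequality, Jensen's inequality for the time average, and Lemma~\ref{lem:lln} at each time $s$:
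\[
\PP(\bar\eta\ge\alpha)\le\frac{e^{-\lambda\alpha}}{t}\int_0^t\EE\,e^{\lambda\eta(s)}\dd s
\le C_1(N/r)^d\exp\Big(-\lambda\alpha+\frac{C_1\Lambda\lambda^2}{Nr^{d-2}}\Big).
\]
The choice $\lambda=Nr^{d-2}\alpha/(2C_1\Lambda)$ is admissible because $\alpha\le r$. It gives
\[
\PP\big(S(t)\ge\delta\big)\le C_1(N/r)^d\exp\Big(-\frac{Nr^{d-2}\delta^2}{4C_1\Lambda\,e^{2C_2\sqrt\Lambda}}\Big).
\]
The denominator is at most $e^{C\sqrt\Lambda}$, which proves \eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\delta=r$ in \eqref{eq:quant}. The lower bound on $r$ gives $Nr^d\ge b^dN^{d\e}$ and $\Lambda\le1+|\log b|+\log N$. Thus
\[
\PP\big(S(t)\ge r\big)\le Cb^{-d}N^{d+1}\exp\Big(-b^dN^{d\e}\,e^{-C\sqrt{1+|\log b|+\log N}}\Big).
\]
The factor $e^{C\sqrt{\log N}}$ grows more slowly than any positive power of $N$, and $\sigma<d\e$. Hence the right-hand side multiplied by $e^{N^\sigma}$ is bounded over $N\ge1$. This is \eqref{eq:main}.
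\end{proof}

\begin{remark}\label{rmk:wp}
The well-posedness presupposed by the theorem also follows from the estimates above. By Proposition~\ref{prop:stab} and Lemma~\ref{lem:kernel},
\[
\|E_r[\mu]-E_r[\nu]\|_\infty\le C_{d,\chi}\,r^{-2d}\,W_1(\mu,\nu)
\]
for all probability measures $\mu,\nu$ on $\TT^d$, where $W_1$ is the Wasserstein distance. Taking for $\nu$ the Lebesgue measure, or a translate of $\mu$, shows that $E_r[\mu]$ is bounded and Lipschitz, uniformly in $\mu$. Picard iteration on the characteristics, as in \cite{Dobrushin}, then gives unique global solutions of \eqref{eq:particles}, \eqref{eq:reg} and \eqref{eq:aux}, with trajectories depending continuously on the initial states.
\end{remark}

\end{document}
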